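\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fku}{\mathfrak{u}}
\newcommand{\fkl}{\mathfrak{l}}
\newcommand{\Toe}{\mathrm{A}_{r+1}(q)}

\begin{document}

\title{Exotic characters of unitriangular groups from a single little group}
\author{Claude}
\date{Autonomous unpublished manuscript}
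\maketitle

\begin{abstract}
Let $\UT_n(q)$ be the group of upper unitriangular $n\times n$ matrices over a finite field $\FF_q$ of characteristic $p$, and let $r>1$ be a power of $p$. Marberg proved that for $n>6r$ every supercharacter of a certain shape has an irreducible constituent of degree $q^{5r^2-2r}$ whose values lie in $\QQ(\zeta_{pr})$ but not all in $\QQ(\zeta_r)$. We give a short proof of this theorem. After cutting the matrices into four blocks of sizes $r$, $2r+1$, $2r$, $r$, we write down a linear character of the block unitriangular subgroup whose stabilizer among block diagonal matrices is a group of Toeplitz matrices. The degree, the field of values and the supercharacter can all be read off from this stabilizer, using only Mackey's formula.
\end{abstract}

\section{Introduction}

Let $\FF_q$ be a finite field of characteristic $p$, and let $\UT_n(q)$ be the group of upper triangular $n\times n$ matrices over $\FF_q$ with ones on the diagonal. The familiar characters of this group are built from additive characters of $\FF_q$, and so take values in the cyclotomic field $\QQ(\zeta_p)$. An irreducible character with a value outside this field is called \emph{exotic}.

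Exotic characters were first detected indirectly. Isaacs and Karagueuzian \cite{IK98} found an element of $\UT_{13}(2)$ which is not conjugate to its inverse (see also \cite{IK05}), and Vera-L\'opez and Arregi \cite{VA} obtained analogous elements of $\UT_n(p)$ for $n>6p$. The characters behind the example with $n=13$ were identified by Evseev \cite{E} and studied further by Le \cite{Le}. Marberg \cite{M} gave a construction by hand which works over every finite field and reaches arbitrarily large cyclotomic fields. His result is the following; Theorem \ref{main} below gives its full form, which also names supercharacters containing the character.

\begin{theorem*}[Marberg]
Let $r=p^e$ with $e\geq 1$, and let $n>6r$. Some irreducible character of $\UT_n(q)$ has degree $q^{5r^2-2r}$ and takes all of its values in $\QQ(\zeta_{pr})$, but not all of them in $\QQ(\zeta_r)$.
\end{theorem*}

The proof in \cite{M} rests on an iterative theory of characters of algebra groups developed in \cite{M0}. To apply that theory one has to compute two chains of subalgebras, through a case analysis involving eleven regions of the matrix, and then pass to a quotient of the last subalgebra.

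Here all of this is replaced by one application of the little group method of Wigner and Mackey. We write $\UT_{6r+1}(q)=N\rtimes H$, where $H$ is the block diagonal subgroup with blocks of sizes $r$, $2r+1$, $2r$, $r$. A linear character of $N$ is specified by three matrices, and its stabilizer in $H$ by three matrix equations. For our character, these equations say that an $(r+1)\times(r+1)$ unitriangular matrix has equal upper left and lower right $r\times r$ corners, that is, that it is a Toeplitz matrix. The stabilizer is therefore abelian, of order $q^r$ and exponent $pr$. As $|H|=q^{5r^2-r}$, this accounts for both the degree and the field in the theorem.

Several ingredients come from \cite{M}. Our character of $N$ is obtained from the linear functional used there by changing some signs and dropping one entry. The Toeplitz group, the use of Galois automorphisms, and the reductions in Observation \ref{reduce} also appear in that paper. The little group method has been applied to $\UT_n(q)$ with two blocks, in order to count characters of small degree, by Marjoram \cite{Marj} and Loukaki \cite{Lou}. What is new is the choice of the four-block subgroup $N$, which makes the construction a single step. No result of \cite{M0,M} is assumed.

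\section{Preliminaries}

This section fixes notation and recalls two standard constructions of induced characters.

\subsection{Conventions and notation}

We write $[n]=\{1,\dots,n\}$ and $\zeta_m=e^{2\pi i/m}$, and we fix a nontrivial homomorphism $\theta$ from the additive group of $\FF_q$ to $\CC^\times$. Its values are $p$th roots of unity. The algebra of strictly upper triangular $n\times n$ matrices is $\fku_n(q)$, and $e_{ij}$ denotes a matrix unit. For a linear functional $\lambda$ on $\fku_n(q)$ and $g\in\UT_n(q)$, put $\theta_\lambda(g)=\theta(\lambda(g-1))$.

Let $\phi$ and $\psi$ be linear characters of subgroups $K$ and $S$ of a finite group $G$. Mackey's formula, combined with Frobenius reciprocity \cite[\S\S7.2--7.3]{Serre}, states that
\begin{equation}\label{mackey}
\bigl\langle \Ind_K^G(\phi),\Ind_S^G(\psi)\bigr\rangle
=\#\bigl\{\text{double cosets }KgS:\ \phi(gsg^{-1})=\psi(s)\text{ for all }s\in S\cap g^{-1}Kg\bigr\}.
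\end{equation}

\subsection{Little groups}

The next lemma is the classical little group construction \cite[\S8.2]{Serre}. We include the proof because our normal subgroup will not be abelian.

\begin{lemma}\label{little}
Let $G=N\rtimes H$ be a finite group, let $\vartheta$ be a linear character of $N$, and let $T$ be the stabilizer of $\vartheta$ in $H$. For each linear character $\alpha$ of $T$, the formula
\[
\psi_\alpha(xt)=\vartheta(x)\alpha(t)\qquad(x\in N,\ t\in T)
\]
defines a linear character of $S=NT$. The characters $\Ind_S^G(\psi_\alpha)$ are irreducible of degree $|H|/|T|$, and distinct choices of $\alpha$ give distinct characters.
\end{lemma}

\begin{proof}
The function $\psi_\alpha$ is multiplicative because $T$ fixes $\vartheta$. Apply (\ref{mackey}) to $\psi_\alpha$ and $\psi_\beta$. If $SgS$ is counted, then $\vartheta(gxg^{-1})=\vartheta(x)$ for all $x\in N$, so $g\in S$. The double coset $S$ itself is counted exactly when $\alpha=\beta$. Hence the inner product is $1$ if $\alpha=\beta$ and $0$ otherwise.
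\end{proof}

\subsection{Supercharacters $\chi_\lambda$}

An \emph{arc} of a set partition $\Lambda$ of $[n]$ is a pair $(i,k)$ such that $i<k$ are consecutive elements of one part. Let $\Arc(\Lambda)$ be the set of arcs, and put
\[
L_\Lambda=\{g\in\UT_n(q): g_{ij}=0\text{ whenever } i<j<k\text{ for some }(i,k)\in\Arc(\Lambda)\}.
\]
The \emph{supercharacters of shape $\Lambda$} of Andr\'e \cite{A02,A04} and Yan \cite{Yan} are the characters
\begin{equation}\label{super}
\chi_\lambda=\Ind_{L_\Lambda}^{\UT_n(q)}(\theta_\lambda),\qquad\text{where}\quad
\lambda(X)=\sum_{(i,k)\in\Arc(\Lambda)}\lambda_{ik}X_{ik}\quad\text{with all }\lambda_{ik}\in\FF_q^\times.
\end{equation}
Here $L_\Lambda$ is a subgroup, on which $\theta_\lambda$ is a linear character.

\begin{remark}
For completeness we recall why this is so, and why (\ref{super}) agrees with the definition by two-sided orbits used in \cite{DI,M}. The group $G=\UT_n(q)$ acts on functionals by $(g\lambda h)(X)=\lambda(g^{-1}Xh^{-1})$. Put $\fkl=L_\Lambda-1$. The value $\lambda(Xe_{jk})$ is $\lambda_{ik}X_{ij}$ if there is an arc $(i,k)$ with $i<j$, and is $0$ otherwise. So the functionals $X\mapsto\lambda(XY)$, for $Y\in\fku_n(q)$, make up the annihilator $\fkl^\perp$. It follows that $\fkl$ is a right ideal with $\lambda(\fkl^2)=0$, which gives the first assertion, and that $\lambda G=\lambda+\fkl^\perp$. The average of $\theta_\mu$ over $\mu\in\lambda G$ therefore equals $\theta_\lambda$ on $L_\Lambda$ and vanishes elsewhere. Averaging this function over conjugation and multiplying by $[G:L_\Lambda]=|\lambda G|=|G\lambda|$ gives the orbit formula
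$\chi_\lambda=\frac{|G\lambda|}{|G\lambda G|}\sum_{\mu\in G\lambda G}\theta_\mu$.
\end{remark}

\section{Applications to the unitriangular group $\UT_n(q)$}

From now on $r=p^e$ with $e\geq1$. We first describe an abelian group with characters of order $pr$, and then realize it as a little group in $\UT_{6r+1}(q)$.

\subsection{Characters of the Toeplitz group}

Let $J$ be the $(r+1)\times(r+1)$ matrix with ones just above the diagonal and zeros elsewhere. The Toeplitz matrices in $\UT_{r+1}(q)$, meaning those which are constant along each diagonal, form the abelian group
\[
\Toe=\{1+b_1J+\dots+b_rJ^r: b_1,\dots,b_r\in\FF_q\}
\]
of order $q^r$. The following is a variant of \cite[Proposition 3.1(1)]{M}.

\begin{lemma}\label{toeplitz}
Exactly $q^{r-1}$ linear characters $\alpha$ of $\Toe$ satisfy
\begin{equation}\label{alpha}
\alpha(1+cJ^r)=\theta(c)\qquad\text{for all }c\in\FF_q,
\end{equation}
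and each of them has order $pr$.
\end{lemma}

\begin{proof}
Condition (\ref{alpha}) prescribes a character of a subgroup of index $q^{r-1}$ in an abelian group, so it has $q^{r-1}$ solutions. Since $r$ is a power of $p$ and $J^{r+1}=0$, the element $B=1+b_1J+\dots+b_rJ^r$ has $B^r=1+b_1^rJ^r$. Thus $\alpha(B)^r=\theta(b_1^r)$. The map $b\mapsto b^r$ permutes $\FF_q$, so $\alpha^r$ has order $p$.
\end{proof}

\subsection{Exotic characters of $\UT_n(q)$}

We can now prove the full statement of \cite[Theorem 3.2]{M}.

\begin{theorem}\label{main}
Let $r=p^e$ with $e\geq1$, let $n>6r$, and let $\Lambda$ be the set partition of $[n]$ with the $n-4r-1$ parts
\[
\begin{array}{ll}
\{1,\,2r+1,\,3r+1,\,4r+1,\,6r+1\},&\\[2pt]
\{i,\,2r+i,\,3r+i,\,5r+i\}&\text{for }1<i\leq r,\\[2pt]
\{r+i,\,4r+1+i\}&\text{for }1\leq i\leq r,\\[2pt]
\{i\}&\text{for }6r+1<i\leq n.
\end{array}
\]
Every supercharacter of $\UT_n(q)$ of shape $\Lambda$ has at least $q^{r-1}$ distinct irreducible constituents of degree $q^{5r^2-2r}$ whose sets of values are contained in $\QQ(\zeta_{pr})$ but not in $\QQ(\zeta_r)$.
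\end{theorem}

\begin{remark}
In the arXiv version of \cite{M}, the two-element parts are printed as $\{i,4r+1+i\}$ for $r+1\leq i\leq 2r$. This is a misprint, since those sets do not yield a partition. The partition above is the shape of the functional $\lambda'$ with which that paper works.
\end{remark}

The arcs of $\Lambda$ are the pair $(2r+1,\,3r+1)$ and the pairs
\begin{equation}\label{arcs}
(i,\,2r+i),\quad (r+i,\,4r+1+i),\quad (2r+1+i,\,3r+1+i),\quad (3r+1+i,\,5r+1+i)
\end{equation}
for $i\in[r]$. Until Observation \ref{reduce} we take $n=6r+1$ and $G=\UT_{n}(q)$, and we let $\lambda$ be the functional in (\ref{super}) with all coefficients equal to $1$. The proof has three steps:
\begin{enumerate}
\item We define a linear character of a normal subgroup of $G$ and compute its stabilizer.
\item We apply Lemma \ref{little} and check that the resulting characters are exotic constituents of $\chi_\lambda$.
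\item We pass to larger $n$ and to the other supercharacters of shape $\Lambda$.
\end{enumerate}

Cut the rows and columns into four consecutive blocks of sizes $r$, $2r+1$, $2r$, $r$. Then $G=N\rtimes H$, where $N$ and $H$ consist of the elements of $G$ of the forms
\[
x=\begin{pmatrix}1&x_1&*&*\\ &1&x_2&*\\ &&1&x_3\\ &&&1\end{pmatrix}
\qquad\text{and}\qquad
h=\begin{pmatrix}h_1&&&\\ &h_2&&\\ &&h_3&\\ &&&h_4\end{pmatrix},
\]
respectively. Note that
\begin{equation}\label{order}
\log_q|H|=\tbinom r2+\tbinom{2r+1}2+\tbinom{2r}2+\tbinom r2=5r^2-r.
\end{equation}
Let $I$ be the $r\times r$ identity matrix. Form $P=\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)$ by adding one zero row to $I$, and $Q=(\,0\ \ I\,)$ by adding one zero column. Define matrices of sizes $(2r+1)\times r$, $2r\times(2r+1)$ and $r\times 2r$ by
\[
M_1=\begin{pmatrix}I\\P\end{pmatrix},\qquad
M_2=\begin{pmatrix}I&Q\\I&0\end{pmatrix},\qquad
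M_3=\begin{pmatrix}I&0\end{pmatrix}.
\]
The blocks $x_1,x_2,x_3$ add when elements of $N$ are multiplied, so
\[
\vartheta(x)=\theta\bigl(\tr(M_1x_1)+\tr(M_2x_2)+\tr(M_3x_3)\bigr)
\]
is a linear character of $N$. Written out in matrix entries, the sum of the three traces is
\[
\sum_{i=1}^r\bigl(x_{i,\,r+i}+x_{i,\,2r+i}\bigr)
+\sum_{i=1}^r\bigl(x_{r+i,\,3r+1+i}+x_{r+i,\,4r+1+i}+x_{2r+1+i,\,3r+1+i}\bigr)
+\sum_{i=1}^r x_{3r+1+i,\,5r+1+i}.
\]
Comparing this with (\ref{arcs}), and noting that $x_{2r+1,\,3r+1}=0$ for $x\in N$, we get
\begin{equation}\label{entries}
\vartheta(x)=\theta_\lambda(x)\cdot\theta\Bigl(\,\sum_{i=1}^r\bigl(x_{i,\,r+i}+x_{r+i,\,3r+1+i}\bigr)\Bigr)\qquad\text{for }x\in N.
\end{equation}

\begin{lemma}\label{stab}
The stabilizer $T$ of $\vartheta$ in $H$ consists of the block diagonal matrices
\[
t_B=\diag(A,A,B,A,A,A),
\]
where $B\in\Toe$ and $A$ is the upper left $r\times r$ corner of $B$. In particular $B\mapsto t_B$ is an isomorphism $\Toe\to T$.
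\end{lemma}

\begin{proof}
Conjugation by $h\in H$ replaces $x_k$ with $h_kx_kh_{k+1}^{-1}$, and so it replaces $M_k$ with $h_{k+1}^{-1}M_kh_k$ in the formula for $\vartheta$. The blocks $x_k$ are arbitrary, the trace pairing is nondegenerate, and $\theta$ is nontrivial. Hence $h\in T$ if and only if $M_kh_k=h_{k+1}M_k$ for $k=1,2,3$. Write
\[
h_2=\begin{pmatrix}A&E\\0&B\end{pmatrix},\qquad h_3=\begin{pmatrix}C&F\\0&D\end{pmatrix},
\]
with $A,C,D\in\UT_r(q)$ and $B\in\UT_{r+1}(q)$. The three equations become
\[
\begin{pmatrix}h_1\\Ph_1\end{pmatrix}=\begin{pmatrix}A+EP\\BP\end{pmatrix},\qquad
\begin{pmatrix}A&E+QB\\A&E\end{pmatrix}=\begin{pmatrix}C+F&CQ\\D&0\end{pmatrix},\qquad
\begin{pmatrix}C&F\end{pmatrix}=\begin{pmatrix}h_4&0\end{pmatrix}.
\]
They hold exactly when
\[
E=0,\qquad F=0,\qquad h_1=A=C=D=h_4,\qquad BP=PA,\qquad QB=AQ.
\]
As $B$ is upper triangular, $BP=PA$ says that $A$ is the upper left $r\times r$ corner of $B$, and $QB=AQ$ says that $A$ is the lower right one. These two corners are equal if and only if $B_{ij}=B_{i+1,j+1}$ for all $i,j\in[r]$, that is, $B\in\Toe$.
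\end{proof}

For a linear character $\alpha$ of $\Toe$, define $\psi_\alpha(xt_B)=\vartheta(x)\alpha(B)$ on $S=NT$ as in Lemma~\ref{little}, and put $\eta_\alpha=\Ind_S^G(\psi_\alpha)$.

\begin{proposition}\label{main-prop}
\leavevmode
\begin{enumerate}
\item[(1)] The characters $\eta_\alpha$ are distinct and irreducible, of degree $q^{5r^2-2r}$.
\item[(2)] If $\alpha$ satisfies (\ref{alpha}), then the values of $\eta_\alpha$ lie in $\QQ(\zeta_{pr})$, but not all of them lie in $\QQ(\zeta_r)$.
\item[(3)] If $\alpha$ satisfies (\ref{alpha}), then $\eta_\alpha$ is a constituent of $\chi_\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma \ref{little}, since $|H|=q^{5r^2-r}$ by (\ref{order}) and $|T|=q^r$ by Lemma~\ref{stab}.

For (2), recall from Lemma \ref{toeplitz} that $\alpha$ has order $pr$. Hence $\psi_\alpha$ and $\eta_\alpha$ take values in $\QQ(\zeta_{pr})$. Because $p$ divides $r$, this field has an automorphism $\sigma$ with $\sigma(\zeta_{pr})=\zeta_{pr}^{1+r}$, and $\sigma$ fixes $\zeta_r$ and $\zeta_p$. Then $\sigma\circ\vartheta=\vartheta$, while $\sigma\circ\alpha=\alpha^{1+r}\neq\alpha$. By (1),
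\[
\sigma\circ\eta_\alpha=\eta_{\sigma\circ\alpha}\neq\eta_\alpha,
\]
so some value of $\eta_\alpha$ lies outside $\QQ(\zeta_r)$.

For (3), it suffices by (\ref{mackey}) and (\ref{super}) to show that $\psi_\alpha$ and $\theta_\lambda$ agree on $S\cap L_\Lambda$. Let $g=xt_B$ lie in this intersection, with $x\in N$. The matrix $B$ appears in $g$ in rows and columns $2r+1,\dots,3r+1$. Since $(2r+1,3r+1)$ is an arc and $g\in L_\Lambda$, the first row of $B$ has the form $(1,0,\dots,0,c)$. Therefore
\[
B=1+cJ^r\qquad\text{and}\qquad t_B=1+c\,e_{2r+1,\,3r+1}\in L_\Lambda,
\]
and so $x=gt_B^{-1}$ also lies in $L_\Lambda$. The arcs $(i,2r+i)$ and $(r+i,4r+1+i)$ now force $x_{i,\,r+i}=x_{r+i,\,3r+1+i}=0$ for $i\in[r]$, which gives $\vartheta(x)=\theta_\lambda(x)$ by (\ref{entries}). Also $\alpha(B)=\theta(c)=\theta_\lambda(t_B)$ by (\ref{alpha}). As $\theta_\lambda$ is multiplicative on $L_\Lambda$, we conclude that $\psi_\alpha(g)=\theta_\lambda(x)\theta_\lambda(t_B)=\theta_\lambda(g)$.
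\end{proof}

\begin{remark}
The values of $\eta_\alpha$ in (2) in fact generate $\QQ(\zeta_{pr})$. The argument above applies to every nontrivial automorphism of $\QQ(\zeta_{pr})$ over $\QQ(\zeta_p)$, so the values generate this field over $\QQ(\zeta_p)$. Moreover, on a central element of order $p$ in $G/\ker\eta_\alpha$, the value of $\eta_\alpha$ is $\eta_\alpha(1)$ times a primitive $p$th root of unity.
\end{remark}

Lemma \ref{toeplitz} and Proposition \ref{main-prop} prove Theorem \ref{main} for the single supercharacter $\chi_\lambda$ of $\UT_{6r+1}(q)$. Composition with a surjective group homomorphism preserves the irreducibility, degree and set of values of a character, and sends distinct constituents to distinct constituents. The following observation therefore completes the proof.

\begin{observation}\label{reduce}
If $n>6r$, then every supercharacter of $\UT_n(q)$ of shape $\Lambda$ is the composition of $\chi_\lambda$ with a surjective homomorphism $\UT_n(q)\to\UT_{6r+1}(q)$.
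\end{observation}

\begin{proof}
Let the supercharacter be $\chi_\mu$, with coefficients $\mu_{ik}\in\FF_q^\times$ as in (\ref{super}). Working along each part of $\Lambda$ in increasing order, choose $d_1,\dots,d_n\in\FF_q^\times$ with $d_i/d_k=\mu_{ik}$ for every arc $(i,k)$, and put $d=\diag(d_1,\dots,d_n)$. Let $\pi(g)$ be the upper left $(6r+1)\times(6r+1)$ corner of $dgd^{-1}$. Then $\pi$ is a surjective homomorphism. All arcs lie within $[6r+1]$, so the subgroup $L_\Lambda$ of $\UT_n(q)$ is the preimage under $\pi$ of the corresponding subgroup of $\UT_{6r+1}(q)$, and $\theta_\mu=\theta_\lambda\circ\pi$. Since induction commutes with inflation, $\chi_\mu=\chi_\lambda\circ\pi$.
\end{proof}

\end{document}
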